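# Pseudo-Anosov mapping classes with no positive cluster solution

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be an oriented surface of genus $g$ with $p\ge 1$ punctures, and let $\varphi$ be pseudo-Anosov. A sequence of flips from an ideal triangulation $T$ to $\varphi(T)$ gives a layered triangulation of the mapping torus $M_\varphi$.

Nagao, Terashima and Yamazaki [NTY, Theorem 4.4] proved that a nondegenerate periodic orbit of the cluster $y$-variables, with product $1$ around each puncture, gives shapes $Z(t)=-y_{e(t)}(t)$ that solve the gluing and cusp equations. To obtain a hyperbolic structure they need the further condition $\operatorname{Im}Z(t)>0$, which they check in examples.

Call a flip sequence **positive** if the solution belonging to the complete hyperbolic structure has $\operatorname{Im}Z(t)>0$ for all $t$. Equivalently, the layered triangulation is geometric. Every $\varphi$ has infinitely many flip sequences, so the question is whether one of them is always positive.

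**Previous results.**

- The complete structure gives a solution of the periodicity equation (Kitayama–Terashima [KT]).
- Positive sequences always exist on the once-punctured torus and the four-punctured sphere (Lackenby [La], Guéritaud and Futer [Gu1]).
- One particular choice, Agol's veering sequence on the fully punctured surface, can fail to be positive (Hodgson–Issa–Segerman [HIS]), and fails generically (Futer–Taylor–Worden [FTW]). These computer-assisted results leave all other sequences available.
- By a recent preprint of Ge [Ge], every cusped finite-volume hyperbolic $3$-manifold has a geometric ideal triangulation. It need not be layered.

I know of no earlier example in which every flip sequence fails. We settle the question for all punctured surfaces of positive genus.

**Theorem.** *Let $g,p\geq1$ and $(g,p)\ne(1,1)$. There are pseudo-Anosov classes $\varphi_n$ on $S$, with pairwise non-homeomorphic mapping tori of bounded volume, such that no nonzero power of $\varphi_n$ has a positive flip sequence. The initial triangulation and the length of the sequence are arbitrary, and self-folded triangles are allowed.*

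Thus, in positive genus, the positivity condition of [NTY] can always be met **if and only if** $S$ is the once-punctured torus. In particular, Ge's theorem has no layered version for a given fibration. The proof uses no computation. We do not treat spheres with five or more punctures, finite covers of $S$, or flat tetrahedra.

**Outline.** Suppose $\varphi_n$ contains a long Dehn twist about the boundary of a one-holed torus $Y$. Halfway through the twist, the layers of a geometric triangulation must approach a convex hull boundary of the limiting group $\pi_1Y$. (Compare the triangulated cores of [Gu2].) If that boundary is bent along a closed geodesic $a$ whose complex length in $M_{\varphi_n}$ is exactly real, the edges spiral about $a$ with a handedness fixed by the sign of the twist. We arrange two opposite twists between which the handedness cannot change.

## 2. The mapping classes

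Choose curves $a,b\subset S$ meeting once. Let $Y$ be a regular neighbourhood of $a\cup b$, put $\gamma=\partial Y$, and let $X$ be the complement of $Y$. Two curves *cross* if their geometric intersection number is positive.

We choose orientation-preserving involutions $\iota_a,\iota_b$ preserving $a,b$ respectively, a curve $c$ disjoint from $a$, and curves $d_1,\dots,d_l$ disjoint from $b$. Here $l\geq2$ and repetitions are allowed.

**Case $(g,p)\neq(1,2)$.** Write $S$ as the double of an ideal $p$-gon with $g$ holes, with doubling reflection $r$. Let $a$ be the first hole, and let $b$ be the double of an arc $\bar b$ from $a$ to a side. Place $\bar b$ and the holes along the axis of a reflection $j$ of the polygon, and put $\iota_a=\iota_b=\iota=rj$.

The $d_i$ are the doubles of the following arcs, all starting on $a$ and missing $\bar b$:

- a disjoint system consisting of an arc to each other side, an arc to each other hole, and a loop around each other hole;
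- last, an arc that together with $\bar b$ cuts off exactly one ideal vertex and no hole.

The $d_i$ cross $\gamma$ and cut $X$ into discs and once-punctured discs. The curves $d_l$ and $\iota d_l$ cobound once-punctured annuli with opposite sides of $b$. They are not isotopic, since $(g,p)\neq(1,2)$.

Let $c$ bound a regular neighbourhood of $a\cup d_l$. It crosses $\gamma$. Also $\iota c\ne c$, since otherwise the distinct curves $d_l,\iota d_l$, homologous up to sign in the closed surface, would lie in a single one-holed torus. All these curves are $r$-invariant.

**Case $(g,p)=(1,2)$.** Let $\iota_a,\iota_b$ be hyperelliptic involutions fixing each puncture. They preserve no essential separating curve, because a nontrivial rotation of a disc cannot fix two points. Let $c$ be a separating curve far from $\gamma$ in the curve graph of $S\setminus a$. Choose $d_1=d_2$ similarly in $S\setminus b$. Distinct essential separating curves on this surface always cross.

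**The link.** Place the following curves on successive levels of $S\times(-1,1)$, from bottom to top:
$$d_l,\ \gamma,\ d_{l-1},\ \dots,\ d_2,\ \gamma_-,\ d_1,\ \gamma_0,\ c,\ \gamma_+,\ c .$$
Here $\gamma_-,\gamma_0,\gamma_+$ are copies of $\gamma$. Extend to a link $L\subset S\times\mathbb R$ invariant under
$$R_a(x,t)=(\iota_ax,\,2-t),\qquad R_b(x,t)=(\iota_bx,\,-2-t).$$
By construction:

1. Every curve of $L$ is isotopic in $S$ to $\gamma$ or crosses $\gamma$.
2. The curves of $L$ fill $S$.
3. Between any two components that are isotopic in $S$ lies a component that crosses them.

Put $M=(S\times\mathbb R\setminus L)/\langle R_aR_b\rangle$.

**Lemma 1.** *$M$ is hyperbolic.*

*Proof.* It is irreducible because the link curves are essential. Cut it along level surfaces into slabs containing one link curve each, and put an incompressible torus in minimal position. A torus inside a slab is peripheral.

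Otherwise the torus is cut into annuli. Each annulus either joins the two sides of its slab, with core not crossing the link curve, or turns back around the link curve, with core isotopic to it. If one turns back, two successive turning annuli contradict (3). If none does, (2) shows that the torus is peripheral.

An atoroidal Seifert manifold has at most three boundary components, and $M$ has more. Thurston's hyperbolization theorem applies. ∎

For a link component $\kappa$, also write $\kappa$ for its level longitude, and write $\mathfrak m$ for its meridian. At copies of $\gamma$, orient $\gamma$ as $\partial Y$, and orient $\mathfrak m$ to run from $X$ to $Y$ underneath the curve.

Fill the components in $S\times(-1,1)$ along $\kappa^n\mathfrak m^{\epsilon}$, where
$$\epsilon(\gamma_0)=1,\qquad \epsilon(\gamma_\pm)=-1,$$
and the other signs $\epsilon=\pm1$ are arbitrary. Fill the remaining components along the images of these slopes under $R_a,R_b$.

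These fillings insert Dehn twists, so the result $M_n$ is an $S$-bundle. Let $\varphi_n$ be its monodromy. By hyperbolic Dehn filling [Th1], $M_n$ is hyperbolic for large $n$, and the representations $\rho_n$ of $\pi_1M$ converge to the holonomy $\rho$ of $M$. The volumes are less than $\operatorname{vol}M$ and converge to it, so infinitely many $M_n$ are distinct.

For $*\in\{0,+,-\}$, let $X_*,Y_*\subset M$ be the copies of $X,Y$ at the level of $\gamma_*$. They are incompressible and have no accidental parabolics, by (1). They are not virtual fibres, since they miss a cusp. Hence they are quasi-Fuchsian [Th1, Bo1].

Write $\Omega^\pm(Y_*)$ for the upper and lower components of the domain of discontinuity. The convex hull boundaries facing them are the **top dome** and the **bottom dome**.

**Lemma 2.**

(a) *The elements $a,b$ have real multipliers under $\rho$ and under every $\rho_n$ with $n$ large.*

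(b) *No $Y_*$ is Fuchsian. The top domes of $Y_0,Y_+$ are bent exactly along $a$. The bottom domes of $Y_0,Y_-$ are bent exactly along $b$.*

(c) *Normalize $\rho(\gamma_*)$ to be $z\mapsto z+1$. Some vertical line meets the limit set $\Lambda(X_*)\setminus\{\infty\}$ in a single point $\xi$, the fixed point of a puncture of $S$.*

*Proof.* (a) The map $R_a$ induces orientation-reversing homeomorphisms of $M$ and $M_n$ preserving $a\times\{1\}$. This curve is isotopic to $a$ in both $Y_0$ and $Y_+$. By Mostow rigidity its multiplier equals its complex conjugate. Use $R_b$ for $b$.

(b) Let $*\in\{0,+\}$. We first show that $Y_*$ is Fuchsian or has a dome bent exactly along $a$.

When $r$ exists, it preserves both domes. Their bending laminations are distinct, and the only $r$-invariant projective laminations on $Y$ are $a$ and $b$. The assertion follows.

For $(g,p)=(1,2)$, both $\gamma$ and $c$ are parabolic in the level surface between them. Minsky [Mi1, Theorem B] proved that if bounded-length curves of a Kleinian surface group have sufficiently distant projections to a subsurface, then its boundary is arbitrarily short. So our choice of $c$ makes $a$ short. Jørgensen's inequality for $\gamma,a$ gives $|\operatorname{tr}\rho(a)|\ge\frac12$, so the real multiplier is positive. By Otal's theorem [KY, Theorem 5.2], a sufficiently short purely hyperbolic simple geodesic in a non-Fuchsian quasi-Fuchsian punctured-torus group is a bending locus.

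Now suppose $Y_*$ is Fuchsian or its bottom dome is bent along $a$. Then $\Omega^-(Y_*)$ contains a round disc whose boundary passes through both fixed points of $a$. By symmetry, so does $\Omega^+(R_aY_*)$. These domains are disjoint because $R_aY_*$ lies above $Y_*$. The discs are therefore complementary, and both limit sets equal their common boundary. The two groups are then commensurable, which is impossible because their cusps differ. The argument for $b$ is symmetric.

(c) For $(g,p)=(1,2)$, the surface $X_*$ is a pair of pants and its limit set is a horizontal line. Otherwise $r$ fixes an arc in $X$ from $\gamma$ to a puncture. A lift of $r$ acts as reflection in a vertical line and reverses the Jordan curve $\Lambda(X_*)$. It fixes only $\infty$ and the lifted puncture on that curve. ∎

## 3. Embedded pleated planes

Let $f:\mathbb H^2\to\mathbb H^3$ be a co-oriented embedding pleated along a locally finite ideal triangulation. For an edge $e$, let $\theta_e\in(-\pi,\pi)$ be $\pi$ minus the dihedral angle on the upper side. For triangles $P,Q$, put
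$$\beta(P,Q)=\sum_{e\text{ separating }P\text{ from }Q}\theta_e .$$

**Lemma 3.** *Let $I$ be a geodesic segment from $P$ to $Q$, of sufficiently small length $\delta$, meeting edges at angles at least $\pi/4$. Put*
$$\kappa=\frac{|I\setminus(P\cup Q)|}{\min(|I\cap P|,|I\cap Q|)}.$$

(a) *Normalize $f|_P$ to be the inclusion, with $I$ starting at a fixed base point. Then $f|_Q$ is, up to $O(\delta)$, rotation through $\beta(P,Q)$ about any edge meeting $I$.*

(b) *We have $\beta(P,Q)=O(1+\kappa)$. Moreover, $|\beta(P,Q)|\le\pi+o(1)$ as $\delta,\kappa\to0$.*

*The constants do not depend on the number of edges.*

*Proof.* (a) We sum by parts, as in [Bo2]. Let $e_1,\dots,e_k$ be the edges crossed, $R_i$ rotation about $e_i$, and $b_i=\theta_{e_1}+\dots+\theta_{e_i}$. Then
$$\prod_iR_i(\theta_{e_i})=\Big(\prod_{i<k}R_i(b_i)R_{i+1}(-b_i)\Big)R_k(b_k).$$
The $i$th factor in parentheses is $1+O(\delta_i)$, where $\delta_i$ is the length of $I$ between $e_i$ and $e_{i+1}$. Finally, $\sum\delta_i\le\delta$.

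(b) Cut the image near $f(I)$ by a plane perpendicular to one edge. In a Klein chart we obtain an embedded polygonal arc $\sigma:[0,1]\to\mathbb C$. By (a), its sides have directions $b_i+O(\delta)$ and lengths comparable to the pieces of $I$. Each turning angle has the sign of the corresponding $\theta_e$, so the errors telescope and the total turning is $\beta(P,Q)+O(\delta)$.

By Hopf's secant argument, the total turning is the change of $\arg(\sigma(t)-\sigma(0))$ plus the change of $\arg(\sigma(1)-\sigma(t))$. To wind once around an endpoint, the arc must go around the whole end segment. This gives the first bound.

For the second, shorten the last segment until it is much shorter than the first but still much longer than the middle part. The first change of argument is then $o(1)$. The second has absolute value less than $\pi$ along the first segment and $o(1)$ afterwards. ∎

The next lemma extends a familiar fact about embedded surfaces (see [KS]) to their limits.

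**Lemma 4.** *Let $f$ be a locally convex pleated plane, equivariant for a quasi-Fuchsian representation of a finite-area surface. If $f$ is a locally uniform limit of tame embeddings, then it parametrizes a dome.*

*Proof.* The map $f$ is proper. Off its image, define an integer function $\chi$ that increases by one on crossing a sheet towards its convex side.

This function takes only two values. Otherwise some arc crosses a large disc of an approximating embedding twice in succession with the same sign. Join these crossings within the disc and push off. We get a loop in a fixed ball that crosses a larger embedded disc exactly once, although the boundary of that disc lies outside the ball. This is impossible.

Every component $U$ of the set where $\chi$ is maximal is convex, by Tietze's argument. If not, there is a geodesic triangle lying in $U$ except for part of the interior of one side. Let $z$ be the first point of that side outside $U$. Near $z$, the function $\chi$ is a constant plus the indicators of finitely many open convex sets with $z$ on their boundaries. By maximality, the interior of the triangle lies in one of them near $z$. The side then starts in this convex set and stays in its closure past $z$. So $z$ belongs to the open set, a contradiction.

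The values of $\chi$ on the two complementary components of the convex hull differ by one. Take $U$ containing one of them. By convexity it contains the interior of the hull, so the image of $f$ lies in the opposite dome. A proper local homeomorphism onto a dome is a homeomorphism. ∎

## 4. The middle of a twist

Suppose, for a contradiction, that for infinitely many $n$ some power of $\varphi_n$ has a positive flip sequence. The infinite cyclic cover $N_n$ of $M_n$ is then swept out by embedded pleated surfaces, the **layers**, indexed by $t\in\mathbb Z$. Consecutive layers differ by one tetrahedron. Index them upwards, so that
$$\theta_e>0\quad\text{whenever $e$ is the next edge flipped.}\tag{1}$$

We pass to subsequences freely. An estimate proved for every sequence of layers from a given family holds uniformly on that family.

Fix $*\in\{0,+,-\}$ and drop it from the notation. Mark the fibre using the level just below $\gamma$. The closed geodesic of $\gamma$ in $N_n$ is the **core**. A sequence of layers is **deep** if it stays within bounded distance of the core.

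**Lemma 5.** *On deep layers the length of $\gamma$ tends to zero. After passing to a subsequence, the restrictions to $X$ and $Y$ converge to $\rho$-equivariant pleated maps of finite-area surfaces. These maps realize the Hausdorff limits of the triangulations.*

*Proof.* The radius of the Margulis tube of the core tends to infinity. The thick part of a layer has noncommuting loops of bounded length at every point, so it enters the tube only a bounded distance. Points near the core therefore lie arbitrarily deep in a collar of $\gamma$.

Fix a cusped hyperbolic metric on $X$ or $Y$. Its simple closed geodesics lie in a compact set and give uniform quasigeodesics under $\rho$. By the local-to-global principle, they do so under $\rho_n$ for large $n$, as in [Mi2]. Their lengths in the layers are therefore at least a fixed multiple of their reference lengths. This confines the marked metrics to a compact set. The equivariant $1$-Lipschitz maps then subconverge by Arzelà–Ascoli. ∎

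A **rung** is a lifted edge crossing the axis $\tilde\gamma$ in the universal cover of a layer. It has an end $x$ on the $X$-side and an end $y$ on the $Y$-side. Each triangle crossing $\tilde\gamma$ has two vertices on one side; call it *$X$-based* or *$Y$-based* accordingly. Consecutive layers share a rung, because no triangle has two sides on a flippable edge.

Normalize $\rho(\gamma)=z+1$ and $\rho(\mathfrak m)=z+\tau$. Logarithmic coordinates give coverings $E_n:\mathbb C\to\hat{\mathbb C}\setminus\operatorname{Fix}\rho_n(\gamma)$ converging to the identity. In these coordinates $\gamma$ acts by $+1$, and $\mathfrak m$ acts by $+\tau_n$ with $\tau_n\to\tau$. The period of $E_n$ is
$$\omega_n=n+\epsilon\tau_n .$$

By Lemma 5, rung ends in a fixed fundamental interval for $\gamma$ subconverge to finite points of $\Lambda(X)$ or $\Lambda(Y)$. Give them bounded logarithmic coordinates $w$, and extend by $w(\gamma x)=w(x)+1$. For a rung, put
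$$D=w(y)-w(x).$$
Then $\operatorname{Im}D=O(1)$. Since rungs are disjoint, $D$ varies by $O(1)$ within a deep layer, and hence between consecutive deep layers.

**Lemma 6.** *Fix $C>0$. For large $n$ there is an interval of deep layers on which $D=\epsilon n/2+O_C(1)$, and during which $\epsilon\operatorname{Re}D$ increases by at least $C$.*

*Proof.* Let $t_0$ be the last layer lying below the unit neighbourhood of the core, and $t_1$ the first lying above it. The intervening layers meet that neighbourhood. There is at least one, since the neighbourhood does not fit in a tetrahedron. Every rung traverses the collar, so the shared rungs show that $t_0,t_1$ are also deep.

Consider a deep layer missing the core, and let $k$ be the integer nearest to $\operatorname{Re}(D/\omega_n)$. A geodesic turns through less than $\pi$ about an axis that it misses. So the radial projection of a rung has logarithmic displacement
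$$D-k\omega_n=D-kn-k\epsilon\tau_n .$$
By Lemma 5, the two halves of the layer are homotopic to $X$ and $Y$ in the complement of the core. Push the collar radially to the boundary of a tube. It joins the two halves by the lower annulus together with $-k\epsilon$ meridional turns.

Let $S^-,S^+$ be the levels just below and above $\gamma$. In the complement of the core, relative to the cusps, the layer therefore has homology class
$$[S^-]+k\epsilon\,([S^+]-[S^-]).$$
Being embedded, layer $t_0$ has class $[S^-]$ and layer $t_1$ has class $[S^+]$. So $k=0$ at $t_0$, and $k=\epsilon$ at $t_1$.

Both layers are at distance at least $1$ from the core. Hence, for a constant $c_0>0$, the quantity $\epsilon\operatorname{Re}D$ passes from at most $(\frac12-c_0)n$ to at least $(\frac12+c_0)n$. It does so in bounded steps. ∎

Call this interval the **window**. We fix $C$ large compared with the $O(1)$ bounds on $[t_0,t_1]$, which do not depend on $C$.

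**Lemma 7.** *Take layers in the window. List the base vertices $y,y'$ or $x,x'$ of a triangle in the direction of $\gamma$.*

(a) *Every limit of $w(y')-w(y)$ or $w(x')-w(x)$ is real.*

(b) *Let $P$ be $Y$-based and $Q$ be $X$-based, a bounded number of periods apart. If both limits are positive, then $\beta(P,Q)\to\pi \pmod{2\pi}$.*

*Proof.* Translate so that $w(y)$ is bounded, and use the Möbius coordinate $z=\tan(\pi w/\omega_n)$. Write $w(x)=-\epsilon\omega_n/2+u(x)$, with $u(x)$ bounded.

In the projective model, $z$ is the point $[1:z:|z|^2]$. Multiply the middle coordinate by $n/\pi$. In the affine chart where the outer coordinates sum to $1$, the vertices become
$$y=(w(y),0)+o(1),\qquad x=(-\overline{u(x)},1)+o(1)\qquad\text{in }\mathbb C\times\mathbb R .$$
The limiting action of $\gamma$ is the shear $(\zeta,s)\mapsto(\zeta+1-2s,s)$, which fixes the plane $s=\frac12$ pointwise. A limit triangle with non-real base meets its image transversally in their interiors. This persists for large $n$ and contradicts embeddedness, proving (a).

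For (b), undo the rescaling. Both triangle planes tend to the plane over $\hat{\mathbb R}$. The cyclic order of the base vertices is $y,y',x',x$ in the surface, but $y,y',x,x'$ along $\hat{\mathbb R}$. So the limiting co-orientations are opposite. Near the core, $P$ and $Q$ are joined by a transversal of length $o(1)$. Apply Lemma 3(a). ∎

## 5. The layers approach a dome

Take layers in the window. Let $f$ be their limit on $Y$, and let $\lambda$ be the limit lamination.

Realize $Y$ in a layer with geodesic boundary. The edges cut it into rectangles and, by Euler characteristic, exactly two hexagons. Their arcs form three **bundles** of parallel arcs, whose slopes form a Farey triangle $F_n$. Since the length of $\gamma$ tends to zero, each hexagon has area tending to $\pi$. The hexagons converge to the two complementary triangles of $\lambda$, and the rectangles have total area $o(1)$.

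Let $\Theta_s$ be the sum of $\theta_e$ over the arcs in the bundle of slope $s$. Then
$$|\Theta_s|\le\pi+o(1).\tag{2}$$
Indeed, let $P,Q$ be the triangles on the two sides of a lifted bundle. Project their centres to their facing sides, and let $d$ be the distance between these projections. The sides are $o(1)$ apart at both projections, by the area bound. Halfway between, they are $o(e^{-d/2})$ apart, while $P,Q$ have widths comparable to $e^{-d/2}$. Lemma 3(b) gives (2).

**Proposition 8.** *The map $f$ parametrizes a dome of $Y$.*

*Suppose this dome is bent along $\eta\in\{a,b\}$ with signed angle $\vartheta$, where $0<|\vartheta|<\pi$, and that $\rho_n(\eta)$ has real multiplier. Then $F_n$ is $\{\eta,s_1,s_2\}$ or $\{s_1,s_1+s_2,s_2\}$. The slopes $s_1,s_2$ twist about $\eta$ a number of times tending to infinity, with the same handedness. Let $s_2$ be the more twisted, and put $q_i=i(s_i,\eta)$. Then $q_1,q_2$ are coprime and*
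$$\Theta_{s_1}=-q_1\vartheta+o(1),\qquad \Theta_{s_2}=q_2\vartheta+o(1),\qquad q_i|\vartheta|\le\pi,\qquad \sum_{s\ne\eta}\Theta_s=o(1).\tag{3}$$

*Proof.* If $F_n$ is constant along a subsequence, then $\lambda$ is a finite triangulation. Lemma 7(a) makes all adjacent limit triangles coplanar, so $Y$ is Fuchsian. This contradicts Lemma 2. We may therefore assume that the $F_n$ are distinct and converge to a slope $\mu$.

We use one observation in both cases below. Suppose $f$ is unbent along a leaf of $\lambda$ going to the cusp. Then the total angle of the bundles converging to that leaf tends to $0$. It does so modulo $2\pi$ by Lemma 3(a), and its absolute value is at most $\pi+o(1)$ by Lemma 3(b).

*Irrational slope.* The complement of the minimal lamination $\mu$ is a punctured bigon. The lamination $\lambda$ is invariant under the elliptic involution and reaches the cusp. It therefore consists of $\mu$ and two leaves from the cusp to the two spikes.

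The elliptic involution is realized by a Möbius map normalizing the punctured-torus group, with a lift $z\mapsto z+\frac12$. So $f$ is unbent along both cusp leaves, and $\sum_s\Theta_s\to0$.

Orient the slopes along $\mu$, and put
$$V_n=\sum_{s\in F_n}\Theta_s\,s\in H_1(Y;\mathbb R).$$
Let $I$ be a fixed short transversal to $\tilde\mu$, joining triangles $P,Q$. Close it up through the bigon to a loop of class $h$. All arcs cross $I$ in the same direction, and each cusp leaf crossed by the rest of the loop contributes $o(1)$. With consistent orientations,
$$\beta(P,Q)=\det(h,V_n)+o(1),\qquad \mu(I)=\det(h,\mu).$$
Here $\beta$ is measured between the approximating triangles.

Lemma 3(b), applied to one such $I$, bounds $\det(h,V_n)$. By (2), $\det(V_n,s)$ is bounded for $s\in F_n$, while $|s|\to\infty$. Hence $V_n$ subconverges to a real multiple $c_1\mu$, and $\beta(P,Q)\to c_1\mu(I)$ for every such $I$.

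The intersection of $\mu$ with any transversal can be covered by such segments of arbitrarily small total length. Multiplying the rotations in Lemma 3(a) shows that $f$ is the bending map of $c_1\mu$, as defined in [EM]. It is locally convex, so Lemma 4 applies.

*Rational slope $\mu=\eta$.* The triangle $F_n$ has one of the two stated forms, and we may assume that its form and handedness are constant. The lamination $\lambda$ consists of $\eta$, two leaves spiralling from the cusp to its two sides, and one further leaf. This last leaf is the arc of slope $\eta$ in the first form, and spirals to $\eta$ at both ends in the second.

Choose limit triangles $P,Q$ with spikes along opposite sides of $\tilde\eta$, joined by a short transversal. In the second form choose $Q=hP$, with $h\in\pi_1Y$. In the first, let $hP$ be the neighbour of $Q$ across the arc of slope $\eta$. Then $\eta,h$ form a homology basis. With suitable signs,
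$$s_i=k_i\eta+q_ih,\qquad k_i/q_i\to+\infty,\qquad k_2q_1-k_1q_2=1 .$$

Put $u_i=\Theta_{s_i}+\Theta_{s_1+s_2}$, omitting the last term in the first form. Counting crossings gives
$$A:=\beta(P,Q)=k_1u_1+k_2u_2,\qquad B:=\beta(P,\eta P)=q_1u_1+q_2u_2 .$$
Therefore
$$u_2=q_1A-k_1B,\qquad u_1=k_2B-q_2A.\tag{4}$$
Lemma 3(b) bounds $A$, and (2) bounds $u_2$. So $B\to0$.

The edges cross $\tilde\eta$ at angles $O(e^{-c_2k_1/q_1})$, for a constant $c_2>0$. One full period of them thus crosses a perpendicular segment of that order of length. By Lemma 3(a), the rotation angle of $\rho_n(\eta)$ is
$$\pm B+O(e^{-c_2k_1/q_1})\pmod{2\pi}.\tag{5}$$

Hence $\rho(\eta)$ is purely hyperbolic. The pants $Y\setminus\eta$ has boundary traces $t,t,-2$ with $t>2$, so its group is Fuchsian with the usual peripheral structure. Thus $f$ is bent only along $\eta$, through a constant angle $\vartheta$. This angle is neither $0$ nor $\pi$, since $Y$ is not Fuchsian. Lemma 4 again shows that $f$ is a dome.

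The cusp leaves are unbent, so $\sum_{s\neq\eta}\Theta_s\to0$. Also $A\to\vartheta\pmod{2\pi}$. This follows from Lemma 3(a), because moving $P,Q$ arbitrarily close to $\tilde\eta$ changes $A$ by a fixed multiple of $B$.

Finally, suppose $\rho_n(\eta)$ has real multiplier. Then (5) gives $B=O(e^{-c_2k_1/q_1})$, so $k_iB=o(q_i)$. By (4),
$$\Theta_{s_1}=-q_1(A+o(1)),\qquad \Theta_{s_2}=q_2(A+o(1)).$$
Now (2) forces $A\to\vartheta$ and $q_i|\vartheta|\le\pi$ for large $n$. ∎

## 6. The twist determines the handedness

**Proposition 9.** *Suppose every limit of layers in the window satisfies the additional hypothesis of Proposition 8. For large $n$, the curve $\eta$ and the handedness are constant throughout the window. The handedness depends only on $\epsilon$ and on whether the dome is top or bottom. It reverses when $\epsilon$ does.*

*Proof.* **Negative bundles persist.** Suppose a slope disappears when $e$ is flipped. Then all arcs in its bundle belong to $e$. There is only one such arc, since two adjacent ones would give a triangle with two sides on $e$. So $\Theta_s=\theta_e>0$, by (1).

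By (3), one of $s_1,s_2$ has negative total angle and therefore survives the next flip. This proves that $\eta$ and the handedness are constant.

**Clusters.** Along $\tilde\gamma$ the rungs fall into consecutive *bundle ends*. Each is labelled by the boundary geodesic through which its rungs leave $\tilde Y$. These labels and their order are independent of the layer. Adjacent bundle ends are separated by a $Y$-based triangle containing a hexagon, which we call a *corner*.

In each period, the ends of slopes other than $\eta$ form two *clusters*, with directions near $\eta$ and $-\eta$. A cluster consists of $s_1,s_2$, with $s_1+s_2$ between them if present. The handedness determines which of $s_1,s_2$ comes first along $\gamma$. The sign of $\vartheta$ depends only on the side of the dome. By (3), it suffices to prove:

> In the direction of $\gamma^{\epsilon}$, the first bundle of a cluster has negative total angle.

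Suppose not. Put $\theta=|\vartheta|$. The first and last bundles then have angles $q\theta+o(1)$ and $-q'\theta+o(1)$, where $\{q,q'\}=\{q_1,q_2\}$.

**A moving triangle.** Regard the point $\xi$ of Lemma 2(c) as a point of $\partial\tilde S$. Some fixed interval just after $\xi$ contains no rung end. Indeed, a geodesic crossing $\tilde\gamma$ and ending there enters a cusp deeply and leaves it again, so it is not simple.

Let $\alpha_t$ be the $X$-based triangle of layer $t$ whose base spans this interval. By Lemma 2(c), every limit of its base vector $w(x')-w(x)$ has positive real part. By Lemma 7(a), that limit is positive.

The two rungs of $\alpha_t$ lie in one bundle end, which we denote by $\mathsf b_t$. Flipping the base of $\alpha_t$, or a rung shared with another $X$-based triangle, does not change its $Y$-vertex. Thus $\mathsf b_t$ changes only when we flip a rung shared with a corner. It then moves across that corner to the adjacent bundle end.

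The base of $\alpha_t$ stays within one period of $\xi$. By Lemma 6 and the choice of $C$, the end $\mathsf b_t$ must pass completely through some cluster in the direction $\gamma^\epsilon$. Call this direction forward.

**The obstruction.** Let $P$ be the corner immediately before this cluster. It converges to a triangle at the cusp of the dome, so its limiting base vector is positive. While $\alpha_t$ lies in the cluster, Lemma 7(b) gives
$$\beta(P,\alpha_t)\equiv\pi+o(1)\pmod{2\pi}.$$
By (3), the first and last corners $Q$ inside the cluster have $\beta(P,Q)=q\theta+o(1)$ and $q'\theta+o(1)$ respectively. To cross one of them forward, we must therefore flip a rung with
$$\theta_e\equiv q\theta-\pi+o(1)\qquad\text{or}\qquad\theta_e\equiv q'\theta-\pi+o(1)\pmod{2\pi}.$$
Since $0<q\theta,q'\theta\le\pi$, condition (1) permits these crossings only if $q\theta=\pi$ or $q'\theta=\pi$, respectively.

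To leave the cluster forward, $\mathsf b_t$ must become its last bundle end. Consider the first time this happens. The last bundle is negative and cannot disappear, so $\alpha_t$ has just crossed the last corner. Hence $q'\theta=\pi$.

In particular $q'\ge2$, so the cluster has three bundles and $\alpha_t$ came from the middle one. The middle slope meets $\eta$ in $q+q'>\pi/\theta$ points. By (3) it can occur only as a middle slope, and so it determines the whole Farey triangle.

When $\alpha_t$ last entered this middle bundle, it came from the first bundle, since it had not yet visited the last. Hence $q\theta=\pi$ as well. But $q,q'$ are coprime, so $q=q'=1$ and $\theta=\pi$, a contradiction. ∎

## 7. Proof of the theorem

Choose layers $\Sigma_n$ in the window of $\gamma_0$. By Proposition 8 they subconverge on $Y_0$ to a dome $\mathcal D$. We treat the case where $\mathcal D$ is the top dome. For the bottom dome, replace $a,\gamma_+$ by $b,\gamma_-$ and exchange "above" and "below".

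Choose the groups $\pi_1Y_0$ and $\pi_1Y_+$ to contain the same element $a$. Let $\ell$ be the axis of $\rho(a)$. It lies on both top domes.

**Step 1: the window of $\gamma_+$ also approaches the top dome.** Let $\Sigma_n'$ be any layers in that window, converging on $Y_+$ to a dome $\mathcal D'$.

Distinct layers can be made disjoint by arbitrarily small perturbations. So $\mathcal D$ cannot have points strictly on both sides of $\mathcal D'$. It has points below $\mathcal D'$, because $\Lambda(Y_0)$ meets $\Omega^-(Y_+)$. It also contains $\ell$, which lies strictly above the bottom dome of $Y_+$. Hence $\mathcal D'$ is the top dome.

By Lemma 2, Proposition 9 now applies to both windows. Since $\epsilon(\gamma_0)=-\epsilon(\gamma_+)$, the edges of $\Sigma_n$ and $\Sigma'_n$ spiral about $a$ with opposite handedness.

**Step 2: every intervening layer has an edge approaching $\ell$.** Let $\Sigma_n''$ be any layers between $\Sigma_n$ and $\Sigma_n'$. Work in $\mathbb H^3$, with the three lifted layers perturbed to be disjoint.

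Fix $z\in\ell$. Take points tending to $z$ on the sheets approximating $\mathcal D$ and $\mathcal D'$, and join them by a segment. Starting from $\Sigma_n$, this segment meets $\Sigma_n''$ before it meets $\Sigma_n'$.

The triangle of $\Sigma''_n$ first met subconverges to an ideal triangle or a geodesic containing $z$. Each point of this limit is joined to $\mathcal D$ by a limit of paths avoiding $\Sigma_n'$. So the limit lies weakly below $\mathcal D'$, and hence in a convex wedge of angle less than $\pi$ with edge $\ell$. The only geodesic through $z$ in that wedge is $\ell$, and the wedge contains no planar disc centred at $z$. Thus some edges $e_n$ of $\Sigma_n''$ converge to $\ell$.

**Step 3: the handedness cannot change.** We use Thurston's uniform injectivity theorem [Th2]. For a pleated homotopy equivalence without accidental parabolics, it says that two points of the pleating locus in the thick part are close on the surface whenever their image tangent lines are close. The estimate is uniform in the surface and the manifold. The injectivity radius of $N_n$ along $a$ is bounded below, so the theorem applies here.

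Take two points of $e_n$ near $z$, separated by the translation length of $\rho_n(a)$. Their image tangent lines in $N_n$ approach one another, so the points become close on $\Sigma_n''$. By the injectivity radius bound, the deck transformation that nearly identifies them is $a^{\pm1}$. Its translate of $e_n$ does not cross $e_n$, so the two are nearly tangent.

Consequently $e_n$ follows the axis $\tilde a$ of the layer for a length tending to infinity. Since $e_n$ is simple and ends at punctures, it crosses $\tilde a$ at an angle tending to zero. Every other edge crossing $\tilde a$ lies between consecutive translates of $e_n$, and so spirals with the same handedness.

The sequence $\Sigma_n''$ was arbitrary. So for large $n$, every layer from $\Sigma_n$ to $\Sigma'_n$ has a well-defined handedness. It can be read from any one edge crossing $\tilde a$: orient the edge from the left of $\tilde a$ to the right, and record which way its image runs along the axis of $\rho_n(a)$. Consecutive layers share such an edge, so they have the same handedness.

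This contradicts Step 1. Hence, for all large $n$, no nonzero power of $\varphi_n$ has a positive flip sequence. Passing to a subsequence with distinct volumes proves the theorem. ∎
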